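# A short construction of Jordan groups preserving limits of betweenness relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradley-Williams and Truss attached to every countable chain without least element a primitive Jordan group preserving a limit of betweenness relations, and obtained $2^{\aleph_0}$ such groups. We give a short, self-contained proof. The points are finite words and the automorphisms are explicit substitutions. No amalgamation or classification theorem is used.

## 1. Introduction

Limits of betweenness relations form one case of the Adeleke–Macpherson classification of infinite primitive Jordan groups [2]. Adeleke [1] built the first example, as the union of a sequence of groups. Bhattacharjee and Macpherson [5] built an $\aleph_0$-categorical example by amalgamating finite "trees of B-sets"; it is studied further in [4]. The most general existence theorem I know is the following, due to Bradley-Williams and Truss [6, results 5.6, 5.8, 5.9, 6.2 and 6.3]. I know of no earlier proof besides theirs.

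**Theorem 1.** *For every nonempty countable chain $C$ without least element there is a countable structure $M$ whose automorphism group $G$ has the following properties.*

*(a) $G$ is a 2-primitive Jordan group preserving a limit of betweenness relations indexed by $C$.*

*(b) $G$ preserves no linear, circular or semilinear order, no linear or general betweenness relation, no separation relation, no nontrivial C- or D-relation, and no Steiner system.*

*(c) The orbits of $G$ on 3-sets correspond to the elements of $C$, and the permutation group $(G,M)$ determines the order type of $C$.*

*Hence there are $2^{\aleph_0}$ pairwise non-isomorphic such permutation groups.*

**What is new** is the proof. The proof in [6] classifies and amalgamates one-point extensions of finite trees of B-sets, and then builds a Fraïssé limit. It obtains Jordan sets by gluing infinitely many automorphisms. For (b) and (c) it relies on [2] and on arguments from [5].

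Here we use a single operation $D\mapsto T_c(D)$ on structures. It satisfies $D\subseteq T_c(D)$ and preserves inclusions, so it can be iterated along any chain by taking a union over finite subchains. Automorphisms of $D$ extend to $T_c(D)$ by changing one letter, which yields the Jordan sets. Part (b) is checked directly, and the order of $C$ is read off from 4-element sets.

Sections 2–5 prove Theorem 1. Section 6, which is not needed for it, shows that our groups are those of [6] and reproves the existence of their generic tree of B-sets.

**Borrowed ideas.** The tree of words is a variant of Adeleke's (see [6, §6]). Prescribing local actions on a labelled tree comes from [7] and, for dense trees, from [8]. The ternary relation $L$, and the use of a nested family of sets for condition (viii) below, come from [5]. The colours and the argument for the unique maximal congruence are as in [6].

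### Definitions

A permutation is *supported on* $U$ if it fixes every point outside $U$. A set $U$ with $|U|>1$ is a *Jordan set* if the group elements supported on $U$ act transitively on it. A transitive group with a non-degenerate Jordan set is a *Jordan group*. Our Jordan sets have infinite complement, so they are non-degenerate.

We use the standard relations of [3]. A *B-relation* is a relation $R(x;y,z)$, symmetric in $y,z$, such that
$$R(x;y,z)\wedge R(y;x,z)\leftrightarrow x=y,\qquad R(x;y,z)\to R(x;y,w)\vee R(x;w,z).$$
It is a *betweenness relation* if, whenever $R(x;y,z)$ fails, some $w\ne x$ satisfies $R(w;x,y)$ and $R(w;x,z)$. A *C-relation* is symmetric in $y,z$, has $R(x;y,y)$ for $x\neq y$, and satisfies
$$R(x;y,z)\to\neg R(y;x,z),\qquad R(x;y,z)\to R(x;w,z)\vee R(w;y,z).$$
A *D-relation* $\Delta(x,y;z,w)$ is symmetric within and between the two pairs, has $\Delta(x,y;z,z)$ for $z\ne x,y$, and satisfies
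$$\Delta(x,y;z,w)\to\neg\Delta(x,z;y,w),\qquad \Delta(x,y;z,w)\to\Delta(v,y;z,w)\vee\Delta(x,y;z,v).$$
Such a relation is *nontrivial* if it holds for some tuple of distinct points. A betweenness relation on at least three points is nontrivial. A *Steiner system* is, for some $k\ge2$, a family of at least two blocks, each of size greater than $k$, such that any $k$ points lie in exactly one block.

Following [2, Definition 2.1.9], an infinite Jordan group $(G,M)$ *preserves a limit of betweenness relations* indexed by $C$ if there are sets $\Gamma_c\subseteq M$ and groups $H_c$, both strictly decreasing in $c\in C$, such that:

- (i) $H_c$ is the subgroup of $G$ supported on $\Gamma_c$; it is transitive on $\Gamma_c$ and has a unique maximal proper congruence $\rho_c$ there.
- (ii) $H_c$ induces on $\Gamma_c/\rho_c$ a 2-transitive, not 3-transitive, Jordan group preserving a betweenness relation.
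- (iii) $\bigcup_c\Gamma_c=M$.
- (iv) $\bigcup_c H_c$ is a 2-primitive, not 3-transitive, Jordan group on $M$.
- (v) $\rho_u|_{\Gamma_c}\subseteq\rho_c$ for $u\le c$.
- (vi) $\bigcap_c\rho_c$ is equality, where $M\setminus\Gamma_c$ counts as one $\rho_c$-class.
- (vii) For each $g\in G$ and all sufficiently small $c$, there is $d$ with $g\Gamma_c=\Gamma_d$ and $gH_cg^{-1}=H_d$.
- (viii) The stabiliser of any point preserves a C-relation on the other points.

## 2. The construction

In Sections 2 and 3, $C$ is an arbitrary countable chain, possibly empty or with a least element.

### One tree

Let $D$ be a set containing two fixed symbols $\alpha\neq\beta$. Start with a root $o$, and attach to it one ray $\mathbb Q_{>0}$ for each $a\in D$. At each new point attach one ray for each $a\in D\setminus\{\alpha,\beta\}$, and repeat this step $\omega$ times. The points of the resulting tree $T(D)$ are the formal words
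$$a_1^{q_1}\cdots a_k^{q_k}\qquad(k\ge0,\ \ q_i\in\mathbb Q_{>0},\ \ a_1\in D,\ \ a_2,\dots,a_k\in D\setminus\{\alpha,\beta\}),$$
with $o$ the empty word. Any two points are joined by a unique path, which is a rational interval, and any three points have a median. So "$x$ lies on the path from $y$ to $z$" is a betweenness relation.

The *branches* at $v$ are the pieces left when $v$ is removed. We label them bijectively by $D$, with $\alpha$ meaning "back" and $\beta$ meaning "straight on" at points other than $o$. Precisely, adopt the single rule $a^q\beta^r=a^{q+r}$.

- If $v\ne o$, the branch at $v$ containing $o$ has label $\alpha$.
- All other branches are called *outer*. The outer branch at $v$ with label $a$ consists of the points $va^qw$, where $q>0$ and $w$ is a word in letters other than $\alpha,\beta$.

Write $\lambda(v,x)$ for the label of the branch at $v$ containing $x$. Any two outer branches are isomorphic by $va^qw\mapsto v'b^qw$, and this map preserves the labels at all their points.

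### One step

A *triple* is a 3-element set. A *structure* is a set containing $\alpha,\beta$ in which every triple has a *colour* in $C$ and a distinguished element, its *middle*. We write $L_c(x;y,z)$ if $\{x,y,z\}$ has colour $c$ and middle $x$. Automorphisms preserve every $L_c$; they need not fix $\alpha$ or $\beta$.

Let $D$ be a structure all of whose colours exceed $c$. Define a structure $T_c(D)$ on $T(D)$ by two rules.

- If $x$ lies strictly between $y$ and $z$, then $L_c(x;y,z)$.
- If $x,y,z$ lie in three different branches at a point $m$, they take their colour and middle from the triple $\lambda(m,x),\lambda(m,y),\lambda(m,z)$ of $D$.

Thus a permutation $g$ of $T_c(D)$ is an automorphism exactly when it preserves betweenness and each *local action* $\lambda(v,x)\mapsto\lambda(gv,gx)$ is an automorphism of $D$.

Identify $a\in D$ with the word $a^1$. All other words of $T_c(D)$ are new objects, said to have *level* $c$, and the root is written $o_c$. We give $\alpha$ and $\beta$ level $\infty$. Then $D$ is a substructure of $T_c(D)$. Moreover $T_c$ preserves inclusions of structures and, since words are finite, directed unions.

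### Iteration

For a finite set $F=\{c_1<\dots<c_n\}\subseteq C$ put
$$M_F=T_{c_1}T_{c_2}\cdots T_{c_n}(\{\alpha,\beta\}).$$
If $F\subseteq F'$ then $M_F$ is a substructure of $M_{F'}$. Indeed, with $c=\min F'$, induction gives $M_F\subseteq T_c(M_{F\setminus\{c\}})\subseteq T_c(M_{F'\setminus\{c\}})=M_{F'}$. For any $I\subseteq C$, let $M_I$ be the union of the $M_F$ over finite $F\subseteq I$. Our structure and group are
$$M=M_C,\qquad G=\operatorname{Aut}(M).$$
Clearly $M$ is countable.

Put $B_c=M_{C_{\ge c}}$ and $D_c=M_{C_{>c}}$. These are the sets of points of level $\ge c$ and of level $>c$, and $B_c=T_c(D_c)$ is a tree. For each final segment $I$ of $C$, the structure $M$ is the directed union of the structures
$$T_{u_1}\cdots T_{u_n}(M_I)\qquad(u_1<\dots<u_n\text{ in }C\setminus I).\tag{1}$$

### Projections

The *head* of a nonempty word of level $c$ is its first letter, which is a point of higher level. Repeatedly taking heads leads from any $x\in M$, in finitely many steps, to $\alpha$, $\beta$ or some $o_u$. For a final segment $I$, let $\pi_I(x)$ be the first term of the sequence $x,\operatorname{head}(x),\dots$ that lies in $M_I$, if there is one.

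Write $\pi_c:\Gamma_c\to B_c$ for the case $I=C_{\ge c}$, where $\Gamma_c$ is the domain. Let $\rho_c$ be the partition of $\Gamma_c$ into fibres of $\pi_c$. For $u<c$ we have $\Gamma_c\subseteq\Gamma_u$ and $o_u\in\Gamma_u\setminus\Gamma_c$. The map $\lambda(o_u,\cdot)$ fixes $D_u$ pointwise and takes a nonempty word of level $u$ to its head. Hence
$$\pi_c(x)=\pi_c\bigl(\lambda(o_u,\pi_ux)\bigr)\qquad(u<c),\tag{2}$$
where either side is defined exactly when the other is. Also, on the structure (1), $\pi_I$ is the composite of the $n$ maps $\lambda(o_{u_i},\cdot)$.

Call a set *$c$-separated* if $\pi_c$ is defined and injective on it. Following points through these finitely many maps gives four facts.

**(P1)** If $w\notin\Gamma_c$, then $\pi_uw=o_u$ for some $u<c$. This $u$ is the greatest colour with $w\in\Gamma_u$. We denote it by $\delta(w)$.

**(P2)** If $x\ne y$ and $\pi_cx=\pi_cy$, then for some $u<c$ the points $\pi_ux,\pi_uy$ are distinct and lie in one branch at $o_u$.

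**(P3)** If $X$ is $c$-separated and $u<c$, then $\pi_u$ sends the points of $X$ into different branches at $o_u$. If $X$ is a $c$-separated triple, then $\pi_c$ preserves its colour and middle, so its colour is at least $c$.

**(P4)** For every triple $X$ there is a greatest $u$ such that $X$ is $u$-separated, and $\pi_uX$ does not meet three branches at $o_u$.

For (P4), take $X\subseteq M_F$ and apply the maps $\lambda(o_{c_i},\cdot)$ for as long as three distinct points result. This must stop, since $|M_\emptyset|=2$, and (P3) gives maximality.

By (P1) and (P3),
$$\text{if }\{x,y\}\text{ is a }c\text{-separated pair and }w\notin\Gamma_c,\text{ then }L_{\delta(w)}(w;x,y).\tag{3}$$

## 3. Automorphisms

The criterion by local actions gives two kinds of automorphism of $T_c(D)$ at once.

- *Rotation.* If $h\in\operatorname{Aut}(D)$, then changing the first letter by $a^qw\mapsto h(a)^qw$, and fixing $o_c$, is an automorphism extending $h$.
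- *Truncation.* If an automorphism fixes $v$ and preserves a branch $U$ at $v$, then the map equal to it on $U$ and to the identity elsewhere is an automorphism.

**Lemma 1.** *Let $\alpha,\beta\in E\subseteq D$, and suppose that the setwise stabiliser of $E$ in $\operatorname{Aut}(D)$ is 2-transitive on $E$. Then the setwise stabiliser of $T(E)$ in $\operatorname{Aut}(T_c(D))$ is transitive on $L_c\cap T(E)^3$. In particular it is 2-transitive on $T(E)$.*

*Proof.* For $x\in T(E)\setminus\{o\}$, extend the path from $o$ to $x$ by the points $x\beta^q$. Call the union of two such extended paths a *line* if they meet only in $o$. Signed distance from $o$ identifies a line with $\mathbb Q$. Since a line contains $o$, its complement in $T(D)$ is a disjoint union of outer branches at its points.

Let $\varphi:\ell\to\ell'$ be a monotone bijection of lines. For each $v\in\ell$ choose $h_v\in\operatorname{Aut}(D)$ that preserves $E$ and sends the two labels of $\ell$ at $v$ to the corresponding labels of $\ell'$ at $\varphi(v)$. Extend $\varphi$ to the branches off $\ell$ by
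$$va^qw\longmapsto\varphi(v)\,h_v(a)^q\,w.$$
This bijection preserves betweenness and $T(E)$. Its local action is $h_v$ at $v\in\ell$ and trivial elsewhere, so it is an automorphism.

Every point of $T(E)$ lies on a line, so it can be moved to $o$. If $o$ lies strictly between $y,z\in T(E)$, then these three points lie on a line, so $(o,y,z)$ can be moved to $(o,\alpha,\beta)$. Finally, any two points have a point strictly between them. ∎

**Lemma 2 (lifting).** *Let $I$ be a final segment of $C$. Every $h\in\operatorname{Aut}(M_I)$ extends to some $\hat h\in G$ with $\pi_I\hat h=h\pi_I$. If $h$ is supported on $U\subseteq M_I$, then $\hat h$ is supported on $\pi_I^{-1}(U)$.*

*Proof.* Put $\hat h=h$ on $M_I$. On words of level $u\notin I$, define recursively $\hat h(o_u)=o_u$ and $\hat h(a^qw)=\hat h(a)^qw$. On each structure (1) this is an iterated rotation, so $\hat h\in G$. The other claims follow from the recursion. ∎

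**Lemma 3.** *For finite $F\subseteq C$, the setwise stabiliser of $M_F$ in $G$ is 2-transitive on $M_F$. Hence $G$ is 2-transitive. Moreover $\operatorname{Aut}(B_c)$ is 2-transitive, is transitive on $L_c\cap B_c^3$, and has every branch of $B_c$ as a Jordan set.*

*Proof.* Use induction on $|F|$, for all chains at once. If $F=\emptyset$, lift the transposition of $M_\emptyset=\{\alpha,\beta\}$. Otherwise let $c=\min F$. By the inductive hypothesis for the chain $C_{>c}$, Lemma 1 applies to $M_{F\setminus\{c\}}\subseteq D_c$. Lift the resulting automorphisms of $B_c$. This proves the first assertion.

In particular each $\operatorname{Aut}(D_c)$ is 2-transitive, so Lemma 1 applies with $E=D=D_c$. Finally, if $x,y$ lie in one branch at $v$, truncate an automorphism taking $(v,x)$ to $(v,y)$. ∎

**Lemma 4.** *Let $U$ be a single point of $B_c$, a branch of $B_c$, or all of $B_c$. The elements of $G$ supported on $\pi_c^{-1}(U)$ act transitively on it.*

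*Proof.* By Lemmas 2 and 3, such elements take any point of $U$ to any other. So it suffices to move each $x\in\Gamma_c$ to $\pi_cx$ by an element supported on its fibre.

Suppose $x$ has level $u<c$. Then $x$ and its head lie in one branch $W$ at $o_u$. By Lemmas 2 and 3, some element supported on $\pi_u^{-1}(W)$ takes $x$ to its head. By (2), $\pi_u^{-1}(W)$ lies in the $\pi_c$-fibre of $x$. Repeat until $\pi_cx$ is reached. ∎

**Lemma 5.** *$G$ is transitive on each relation $L_c$.*

*Proof.* Let $X\subseteq M_F$ be a triple of colour $c$, and let $u=\min F$. By Lemmas 2 and 3 it suffices to move $X$ into $B_c$. If $u=c$ it is already there.

Otherwise $X$ lies in three branches at a point of the tree $M_F$. By Lemma 3 for $C_{\ge u}$, an automorphism of $B_u$ preserving $M_F$ moves this point to $o_u$. The three branches are disjoint Jordan sets, so we can then move each point of $X$ to the label of its branch. Now $X\subseteq M_{F\setminus\{u\}}$. Lift these automorphisms and use induction on $|F|$. ∎

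Let $G_c=\{g\in G: g\Gamma_u=\Gamma_u\text{ for all }u\le c\}$. These subgroups decrease as $c$ increases.

**Lemma 6.**

*(a) Every $g\in G_c$ preserves $\rho_c$, and so induces $g_c\in\operatorname{Aut}(B_c)$ with $\pi_cg=g_c\pi_c$.*

*(b) If $X$ is a $c$-separated triple and $g\in G$, then $g\in G_c$ if and only if $gX$ is $c$-separated.*

*(c) If $g\in G_c$, then $g_u$ fixes $o_u$ for all $u<c$. If $g\in G\setminus G_c$, then there is a greatest $u$ with $g\in G_u$; it satisfies $u<c$, and $g_u$ moves $o_u$.*

*Proof.* (a) Distinct $x,y\in\Gamma_c$ are $c$-separated exactly when $L_{\delta(w)}(w;x,y)$ holds for all $w\notin\Gamma_c$. One direction is (3); for the other, take $w=o_u$ in (P2). This condition is $G_c$-invariant. The induced map is an automorphism by (P3).

(b) The forward direction follows from (a). For the converse, we claim that
$$\Gamma_c=\{w: w\text{ and some two points of }X\text{ form a triple of colour}\ge c\}.$$
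If $w\in\Gamma_c$, then $w$ forms a $c$-separated triple with two points of $X$, and (P3) applies. If $w\notin\Gamma_c$, then (3) applies. If $gX$ is also $c$-separated, the claim gives $g\Gamma_c=\Gamma_c$. The same holds for every $u<c$, since both triples are $u$-separated.

(c) Fix a $c$-separated triple $X$, such as $\{o_c,\alpha,\beta\}$. For $u<c$, the set $\pi_uX$ meets three branches at $o_u$. So for $g\in G_u$, the map $g_u$ fixes $o_u$ exactly when $\pi_u(gX)$ also meets three branches at $o_u$. Both assertions now follow from (b), by applying (P3) and (P4) to $gX$. ∎

## 4. Proof of Theorem 1(a)

From now on $C$ is nonempty and has no least element. Thus every finite subset of $M$ lies in $D_c$ for all sufficiently small $c$, and its points then lie in different branches of $B_c$ at $o_c$. Each fibre $\pi_c^{-1}(x)$ is infinite, since it contains the words $x^q$ of lower level. The complement of $\Gamma_c$ is infinite, since it contains $o_u$ for all $u<c$.

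By Lemmas 3 and 4, $G$ is a Jordan group. Let $H_c\le G_c$ be the subgroup of $G$ supported on $\Gamma_c$. It is transitive on $\Gamma_c$ by Lemma 4, so the $H_c$ strictly decrease. By Lemmas 2 and 6(a), it induces exactly $\operatorname{Aut}(B_c)$ on $\Gamma_c/\rho_c$.

Condition (ii) now follows from Lemma 3, since a group preserving a nontrivial betweenness relation is not 3-transitive. Conditions (iii) and (vi) hold because any two points lie in some $B_c$. Condition (v) follows from (2). Condition (vii) holds with $d=c$, because $G=\bigcup_uG_u$ by Lemma 6(c).

**Condition (i).** Let $\sigma$ be an $H_c$-congruence on $\Gamma_c$ relating points $x,y$ of different fibres. The fibre of $x$ is a Jordan set omitting $y$, so it lies in one $\sigma$-class. By transitivity, $\sigma$ properly contains $\rho_c$. Since $H_c$ is 2-transitive on the fibres, $\sigma$ is universal. So $\rho_c$ contains every proper congruence.

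**Condition (iv).** The group $H=\bigcup_c H_c$ contains the lifts from every $B_c$, so it is 2-transitive. It has $\Gamma_c$ as a Jordan set. It preserves middles, so it is not 3-transitive.

Let $\sim$ be a congruence for the stabiliser of $p$ in $H$, with $x\sim y$ and $x\ne y$. Let $z\notin\{p,x,y\}$. Choose $c$ with $p,x,y,z\in D_c$, and work in $B_c$. The branch at $o_c$ containing $x$ is a Jordan set omitting $p$ and $y$. It contains the word $x^2$, so $x\sim x^2$. Now
$$L_c(x;p,x^2),\qquad L_c(o_c;p,x),\qquad L_c(o_c;p,z),$$
so Lemma 3 gives $o_c\sim x$ and $o_c\sim z$. Hence $\sim$ is universal. Thus $H$ is 2-primitive, and so is $G$.

**Condition (viii).** By transitivity it suffices to treat the point $\alpha$. Put $V_c=\{x\in\Gamma_c:\pi_cx\ne\alpha\}$; these sets decrease as $c$ increases. Let $\mathcal F$ consist of the singletons of $M\setminus\{\alpha\}$ and the sets $gV_c$ with $g\alpha=\alpha$. We claim that any two members of $\mathcal F$ are nested or disjoint.

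It suffices to compare $V_c$ with $gV_d$. Let $e=\min(c,d)$. If $g\in G_e$, then $gV_e=V_e$ and the two sets are nested. Otherwise Lemma 6(c) gives $u<e$ with $g\in G_u$ and $m=g_u(o_u)\ne o_u$. By (2),
$$V_c=\pi_u^{-1}(P),\qquad gV_d=\pi_u^{-1}(Q),$$
where $P$ is a union of branches at $o_u$, $Q$ is a union of branches at $m$, and neither contains $\alpha$. The points $o_u$ and $m$ cannot each lie between $\alpha$ and the other. By symmetry, suppose that $\alpha$ and $o_u$ lie in one branch at $m$. Then $Q$ avoids that branch, so it lies within a single branch at $o_u$. Hence $Q\subseteq P$ or $Q\cap P=\emptyset$, proving the claim.

Let $R(x;y,z)$ mean that some member of $\mathcal F$ contains $y,z$ but not $x$. This is invariant under the stabiliser of $\alpha$. The claim gives $R(x;y,z)\to\neg R(y;x,z)$, and the other axioms of a C-relation are immediate. ∎

This C-relation also satisfies the usual non-degeneracy conditions. Any two points lie in some $V_c$, which has infinite complement. Also, for $x\neq y$, some infinite member of $\mathcal F$ contains $y$ but not $x$. To see this, take $x,y\in B_c$ and $u<c$, and apply to $V_c$ the lift of an automorphism of $B_u$ taking $(o_u,\alpha,\beta)$ to $(y^{1/2},\alpha,y)$.

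## 5. Proof of Theorem 1(b) and (c)

**Orders and separation relations.** A 2-transitive group preserves no linear or semilinear order. The lift of an automorphism of $B_c$ swapping $\alpha,\beta$ fixes infinitely many points. But an automorphism of a circular order, linear betweenness relation or separation relation that fixes three points preserves the orientation, and so cannot swap two points.

**B- and C-relations.** Let $R$ be a nontrivial invariant relation of either kind, with $R(x;y,z)$ for distinct $x,y,z$. If $z$ were the middle, Lemma 5 would let us fix $z$ and swap $x,y$. This gives $R(y;x,z)$, which is impossible. Likewise $y$ is not the middle. So on distinct points, $R$ holds only when its first argument is the middle. By Lemma 5, $R(o_c;\alpha,\beta)$ holds for some $c$.

If $R$ is a B-relation, take $w=o_u$ with $u<c$. Then $R(o_c;\alpha,w)$ or $R(o_c;w,\beta)$ holds. Both triples have middle $w$, a contradiction.

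If $R$ is a C-relation, take the word $w=\beta^2$ of level $c$. Then $R(o_c;w,\beta)$ or $R(w;\alpha,\beta)$ holds. Both triples have middle $\beta$, a contradiction. This argument works for every chain, including those with a least element.

**D-relations.** Suppose $\Delta$ is invariant and $\Delta(x,y;z,w)$ holds for four distinct points. Choose $B_c$ containing them, and $u<c$. The axioms show directly that $R(r;s,t):=\Delta(o_u,r;s,t)$ is a C-relation on $B_c$. It is nontrivial, since $\Delta(o_u,y;z,w)$ or $\Delta(x,y;z,o_u)$ holds. It is $\operatorname{Aut}(B_c)$-invariant, since lifts fix $o_u$. This contradicts the previous paragraph for the chain $C_{\ge c}$.

**Steiner systems.** Let $\Lambda$ be a block of an invariant system. A Jordan set that meets $\Lambda$ and omits $k$ points of $\Lambda$ is contained in $\Lambda$. Take distinct $x_0,\dots,x_k\in\Lambda$ and any $z\neq x_0$, and choose $D_c$ containing them all.

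The fibre $\pi_c^{-1}(x_0)$ omits $x_1,\dots,x_k$, so it lies in $\Lambda$. Let $U$ be the branch of $B_c$ at $x_0$ containing $o_c$. The Jordan set $\pi_c^{-1}(U)$ omits that infinite fibre and contains $x_1$ and $z$. So $z\in\Lambda$. Thus $\Lambda=M$, a contradiction. This proves (b).

**Recovering $C$.** By Lemma 5, the orbits of $G$ on triples are the colour classes, and every colour occurs. We claim that for distinct $u,c\in C$,

> $u<c$ if and only if some 4-set has one triple of colour $c$ and three of colour $u$.

If $u<c$, take $\{o_u,o_c,\alpha,\beta\}$. Conversely, by Lemma 5 we may assume that the 4-set is $\{w,o_c,\alpha,\beta\}$. Suppose $w\in\Gamma_c$. If $\pi_cw=o_c$, then $\{w,\alpha,\beta\}$ has colour $c$. Otherwise $o_c$ lies between $\pi_cw$ and one of $\alpha,\beta$, which again gives a second triple of colour $c$. So $w\notin\Gamma_c$, and (3) gives $u=\delta(w)<c$. This proves the claim and (c).

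Finally, for each infinite $S\subseteq\{2,3,\dots\}$ consider the ordered sum $\sum_{n\in S}(\mathbb Q+n)$. It has no least element, and $S$ is the set of sizes greater than 1 of its maximal finite intervals. So these $2^{\aleph_0}$ chains are pairwise non-isomorphic. Theorem 1 is proved. ∎

## 6. Identification with the generic tree of B-sets

We recall the notions of [6], writing $p_{st}$ for their $g_{st}$. A *tree of B-sets* is a lower semilinear order with meets, coloured strictly increasingly by $C$, with the following data.

- Each node $t$ carries a B-set $B(t)$ with medians.
- A map $f_t$, defined on the nodes above $t$, induces a bijection from the cones above $t$ to the points of $B(t)$ with at least three branches.
- There are partial surjections $p_{st}:B(s)\to B(t)$ for $s\le t$, which compose, with $p_{ss}$ the identity. For $s<t$, the value $p_{st}x$ is undefined exactly when $p_{sr}x=f_r(t)$ for some $s\le r<t$. Two defined values $p_{st}x,p_{st}y$ agree exactly when $p_{sr}x,p_{sr}y$ lie in one branch at $f_r(t)$ for some such $r$.

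The ambient tree of [6] is the countable such order in which every node lies on a chain carrying all colours and every non-maximal node has infinitely many cones.

**Theorem 2** (cf. [6, Theorem 4.6]). *$M$ carries a tree of B-sets $\mathcal A$ over this ambient tree, and $G$ is the group of permutations of $M$ inducing automorphisms of $\mathcal A$. The structure $\mathcal A$ is the union of a chain of finite strong substructures. Every finite tree of B-sets embeds strongly in $\mathcal A$, uniquely up to the action of $G$.*

These properties give homogeneity and the extension property. So, by the usual back-and-forth, they determine $\mathcal A$ up to isomorphism.

*Proof.* The nodes of colour $c$ are the cosets $gG_c$, with $gG_u<gG_c$ for $u<c$. The points of $B(gG_c)$ are the $g$-images of the $\rho_c$-classes, with betweenness induced by $L_c$. The maps $p_{st}$ are given by inclusion of classes, and $f_{gG_u}(gG_c)=g\pi_u^{-1}(o_u)$. This is well defined by Lemma 6.

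Write $t_c$ for the node $G_c$, and identify $B(t_c)$ with $B_c$. Every comparable pair of nodes can be moved into the chain $(t_c)$, where the axioms for $p$ are (2) and (P1)–(P3). Lemma 6(c) shows that meets exist, and that two nodes above $t_u$ lie in one cone exactly when their $f$-values agree. If $u$ is not greatest in $C$, every point of $B_u$ is an $f$-value, by transitivity. If $u$ is greatest, $B_u$ is a line.

By Lemmas 5 and 6(b), each triple of colour $c$ is *witnessed* at exactly one node, of colour $c$: its points lie in three distinct collinear classes there. Every node witnesses a triple. So the order is countable and is the ambient tree. Also $\mathcal A$ determines the relations $L_c$, which proves the assertion about $G$.

Unwinding the definitions in [6], a *finite* tree of B-sets is given recursively as $A=(c,Y,(A_v))$. Here $c$ is the root colour and $Y$ is a finite graph-theoretic tree. For each vertex $v$ of degree at least 3, $A_v$ is a finite tree of B-sets with root colour greater than $c$, whose root tree has the branches of $Y$ at $v$ as its vertices.

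A *strong embedding* of $A$ in $\mathcal A$ consists of:

- a node $t$ of colour $c$, and a betweenness embedding $\varphi:Y\to B(t)$, the *root map*;
- for each $v$ of degree at least 3, a strong embedding of $A_v$ at a node $s>t$ with $f_t(s)=\varphi(v)$, whose root map sends the branch containing $y$ to $p_{ts}\varphi(y)$.

By uniqueness of witnesses, $t$ and $\varphi$ determine the embedding. Call it *based* if $t=t_c$. Every strong embedding is a $G$-translate of a based one.

For a betweenness embedding $\varphi:Y\to B_c$, let $\varphi_v$ send the branch at $v$ containing $y$ to $\lambda(\varphi v,\varphi y)\in D_c$. Call two injections into $D_c$ *equivalent* if they differ by an element of $\operatorname{Aut}(D_c)$.

*Step 1. The equivalence classes of the $\varphi_v$ can be prescribed arbitrarily, and they determine $\varphi$ up to $\operatorname{Aut}(B_c)$.*

For existence, root $Y$ at a vertex $r$. By transitivity, choose the representatives so that at each $v\ne r$ the branch containing $r$ has label $\alpha$. Put $\varphi(r)=o_c$, and send the child of $v$ with label $a$ to $\varphi(v)a^1$.

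For uniqueness, use induction on $|Y|$; Lemma 3 covers $|Y|\le2$. Otherwise take a non-leaf $v$. By transitivity and a rotation, assume $\varphi(v)=\varphi'(v)=o_c$ and $\varphi_v=\varphi'_v$. For each branch $Z$ at $v$, induction gives an automorphism taking $\varphi$ to $\varphi'$ on $Z\cup\{v\}$. Truncate these automorphisms and multiply them.

*Step 2. $\varphi$ is a based root map for $A$ if and only if, for each $v$ of degree at least 3, $\varphi_v$ is equivalent to a based root map for $A_v$.*

Fix $v$, and let $d$ be the root colour of $A_v$. Moving $\varphi$ by $G_c$ affects neither the class of $\varphi_v$ nor the existence of the required embedding of $A_v$. If that embedding exists, move its node to $t_d$. Its root map is then $\pi_d\varphi_v$, which is equivalent to $\varphi_v$ by Lemma 4 for $C_{>c}$. Conversely, if $\varphi_v$ is equivalent to a based root map $\psi$, arrange $\varphi(v)=o_c$ and $\varphi_v=\psi$, and take $s=t_d$.

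By induction on $A$, Steps 1 and 2 show that based root maps for $A$ exist and form one $\operatorname{Aut}(B_c)$-orbit. Here we use that automorphisms of $B_d$ lift to $D_c$, and that vertices of degree at most 2 have only one equivalence class, by 2-transitivity. This proves the last assertion of the theorem.

*Step 3. If $F\ne\emptyset$, every finite nonempty $Z\subseteq M_F$ lies in the image of a based root map of colour $c=\min F$.*

Close $Z$ under medians to get a finite tree $Y\subseteq M_F$. By induction on $|F|$, the labels used by $Y$ at a vertex $v$ of degree at least 3 lie in the image $Z_v\subseteq D_c$ of a based root map. Add a leaf at $v$ for each unused label in $Z_v$, and apply Step 2.

The resulting finite substructure contains every node witnessing a triple of $Z$, and every class at such a node that meets $Z$. Choosing $Z$ suitably, we see that any finitely many nodes and classes lie in a finite strong substructure. Since $\mathcal A$ is countable, it is the union of a chain of these. ∎

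**The set of points.** A *thread* is a family of points $b_u\in B_u$, defined for all sufficiently small $u$ and compatible with the projections. Threads that eventually agree are identified. The set permuted in [6] is, like $M$, a countable set of threads passing through every point of every $B_c$. It is obtained there by a sequence of choices, and automorphisms must be understood to preserve it. We check that the choices do not matter.

Enumerate two such sets $N,N'$, and fix a coinitial sequence $c_0>c_1>\cdots$. For $b\in B_{c_n}$, let $r(b),r'(b)\in B_{c_{n+1}}$ be the entries of the first threads of $N$ and $N'$ through $b$. Put $h_0=1$. Given $h_n\in G_{c_0}$, apply Lemma 4 in all the disjoint $\pi_{c_n}$-fibres at once. This gives $h_{n+1}\in G_{c_0}$ that agrees with $h_n$ on the part of $\mathcal A$ at and above $t_{c_n}$, and whose induced action sends each $r(b)$ to $r'(h_nb)$.

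The $h_n$ therefore converge to an automorphism of $\mathcal A$. Every thread of $N$ or $N'$ is, for all large $n$, the first thread of its set through its own entry in $B_{c_n}$. Hence this automorphism maps $N$ onto $N'$. So $(G,M)$ is, up to isomorphism, the permutation group of [6].
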